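\documentclass[10pt,twocolumn]{article}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prov}[thm]{Proviso}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Th}{\mathrm{Th}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Monadic Second-Order Spectra with One Unary Function:\\
A Proof by Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Gurevich--Shelah theorem:
a monadic second-order formula that uses only equality, unary
predicates and one unary function has an eventually periodic spectrum.
\end{abstract}

\section{Introduction}

Gurevich and Shelah \cite{GS03} showed that monadic second-order logic
(MSO) over one unary function can impose only eventually periodic
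conditions on the size of a finite structure. The first-order case is
due to Durand, Fagin and Loescher \cite{DFL97}. Our subject is a simpler
proof of the MSO result.

The terminology is as follows. A number belongs to the \emph{spectrum}
of a formula if the formula has a finite model with that many elements.
A set $S$ of natural numbers is \emph{eventually periodic} if, for some
\emph{period} $p>0$ and \emph{threshold} $\theta$, we have $n+p\in S$
whenever $n\in S$ and $n\ge\theta$. An \emph{MSO formula with one unary
function symbol} may use equality, any number of unary predicate
symbols and a unary function symbol $f$, but no other predicate or
function symbols.

\begin{thm}[Main Theorem, \cite{GS03}]
Every MSO formula with one unary function symbol has an eventually
periodic spectrum.
\end{thm}

The original proof treats four ways in which a function graph can be
large: many components, a vertex with many children, a long cycle and a
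long path. It pumps each of them with the help of several sum
operations. Fischer and Makowsky \cite{FM04} derived the theorem from a
more general one, on MSO with counting over structures of bounded
clique-width, and Shelah \cite{S04} extended it to recursively
constructed classes of models. Bell, Burris and Yeats \cite{BBY11} gave
a simplified proof that goes through trees. It rests on Compton's
theorem, which specifies MSO classes of trees by systems of equations,
and on closure properties of eventually periodic sets.

We keep the finite theories and the dotted partial-function graphs of
\cite{GS03}, and simplify the argument in two places. First, one
decomposition without cases replaces the analysis of components, cycles
and trees: delete the dot, and separate the vertices that reach it from
those that do not. Second, we pump numbers rather than graphs. The
amounts by which the size of a graph can change, while its theory is
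kept, form a set of integers, and the theorem follows from one inclusion
between such sets. We need no algebra of graph operations, reduction to
trees, width parameter, automaton or system of equations, and no lemma
about eventually periodic sets. No result of the cited papers is
assumed.

Section~\ref{sec:graphs} gives the decomposition,
Section~\ref{sec:theories} the standard facts on finite theories, and
Section~\ref{sec:replace} the inclusion. The Main Theorem is proved in
Section~\ref{sec:proof}. Section~\ref{sec:fs} reads off the decidability
of finite satisfiability.

\section{Graphs and their Parts}\label{sec:graphs}

The symbol $\bot$ stands for ``undefined''; it is never a vertex.

\begin{df}
A \emph{graph} is a finite nonempty set $X$ of vertices with a map
$f_X\colon X\to X\cup\{\bot\}$ and a vertex $a_X$, called the
\emph{dot}. The graph is \emph{total} if $f_X$ does not take the value
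$\bot$.
\end{df}

A part of a graph is a piece with at most one entrance and one exit.

\begin{df}\label{df:part}
A graph $Y$ is a \emph{part} of a graph $X$ if $Y\subseteq X-\{a_X\}$
and there is an \emph{exit} $b\in(X-Y)\cup\{\bot\}$ such that the
following hold.
\begin{enumerate}
\item For every $y\in Y$,
\[
 f_X(y)=\begin{cases}
   f_Y(y)&\text{if } f_Y(y)\ne\bot,\\
   b     &\text{if } f_Y(y)=\bot.
 \end{cases}
\]
\item If $x\in X-Y$ and $f_X(x)\in Y$, then $f_X(x)=a_Y$.
\end{enumerate}
\end{df}

\begin{la}[Halving]\label{la:half}
Every graph $X$ with at least two vertices has a part $Y$ with
$|Y|<|X|\le 2|Y|+1$.
\end{la}

\begin{proof}
Write $f=f_X$ and $a=a_X$. Split $X-\{a\}$ into the set $B$ of vertices
that reach $a$ under iteration of $f$ and the set $C$ of those that do
not. Then
\[
 f(B)\subseteq B\cup\{a\},\qquad f(C)\subseteq C\cup\{\bot\}.
\]
Let $Y$ be the larger of $B$ and $C$ (either one if there is a tie). It
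is nonempty and has the required size. For $y\in Y$, put $f_Y(y)=f(y)$
if $f(y)\in Y$, and $f_Y(y)=\bot$ otherwise. The two inclusions give
condition~1, with exit $a$ or $\bot$. They also show that $a$ is the
only vertex outside $Y$ that can be mapped into $Y$. So condition~2
holds if we take $a_Y=f(a)$ when $f(a)\in Y$, and any $a_Y\in Y$
otherwise.
\end{proof}

\section{Finite Theories}\label{sec:theories}

Existentially quantifying the free variables and the unary predicates of
a formula does not change its spectrum. This justifies the following.

\begin{prov}
From now on, $\phi$ is an MSO sentence whose only nonlogical symbol is
$f$. A \emph{model} of $\phi$ is a total graph $X$ such that
$(X,f_X)\models\phi$; the dot is arbitrary.
\end{prov}

A \emph{$k$-coloring} of a set $X$ is a map $c\colon X\to\{0,1\}^k$. Its
coordinates encode $k$ subsets of $X$. For $P\subseteq X$, let $cP$ be
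the $(k+1)$-coloring that encodes these subsets followed by $P$. By
convention, $c(\bot)=\bot$.

\begin{df}
The \emph{$d$-theory} $\Th^d(X,c)$ of a graph $X$ with a $k$-coloring
$c$ is defined by induction. The $0$-theory consists of the color
$c(a_X)$ and the set of pairs
\[
 \{\,(c(x),\,c(f_X(x))) : x\in X\,\}.
\]
Further,
\[
 \Th^{d+1}(X,c)=\{\,\Th^d(X,cP):P\subseteq X\,\}.
\]
For $k=0$ there is just one coloring, and we write $\Th^d(X)$.
\end{df}

\begin{la}\label{la:finite}
The number of $d$-theories of $k$-colored graphs is finite, with a bound
computable from $d$ and $k$.
\end{la}

\begin{proof}
For $d=0$, there are only $2^k$ colors and $2^k(2^k+1)$ possible pairs.
A $(d+1)$-theory of a $k$-colored graph is a set of $d$-theories of
$(k+1)$-colored graphs.
\end{proof}

\begin{la}\label{la:truth}
From $\phi$ one can compute a number $d$ such that $\Th^d(X)$ determines
whether a graph $X$ is a model of $\phi$.
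\end{la}

\begin{proof}
We express ``$X$ is a model of $\phi$'' using only set variables and
atomic formulas $A\subseteq B$ and $f(A)\subseteq B$. The latter means
that $f_X(x)\in B$ for all $x\in A$, so totality is expressed by
$\forall A\,\exists B\,(f(A)\subseteq B)$. To translate $\phi$, unnest
its terms so that all atomic formulas have the form $x=y$, $x\in A$ or
$f(x)=y$, and represent elements by singletons. These are definable from
$\subseteq$ as the sets with exactly two subsets.

Put the conjunction of totality and the translation into prenex form
$Q_1A_1\cdots Q_dA_d\,\psi$. Let a $k$-coloring $c$ supply the values of
$A_1,\dots,A_k$. We check, by downward induction on $k\le d$, that
$\Th^{d-k}(X,c)$ determines the truth value of
\[
 Q_{k+1}A_{k+1}\cdots Q_dA_d\,\psi .
\]
Let $k=d$, and consider the pairs $(u,v)$ in $\Th^0(X,c)$ with $u_i=1$.
The formula $A_i\subseteq A_j$ says that all of them have $u_j=1$, and
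$f(A_i)\subseteq A_j$ says that all of them have $v\ne\bot$ and $v_j=1$.
So $\psi$ is determined. For $k<d$, the theory $\Th^{d-k}(X,c)$ lists
the theories that arise from all choices of $A_{k+1}$, and each of those
determines the rest of the formula. The case $k=0$ is the lemma.
\end{proof}

\begin{rmk}
This section is standard. Finite theories, and the induction on depth
used in the next section, belong to the composition method of Feferman
and Vaught \cite{FV59}, L\"auchli \cite{L68} and Shelah \cite{S75}; see
\cite[Section~2]{GS03}. For the elimination of element variables, see
\cite{T97}.
\end{rmk}

\section{Replacing Parts}\label{sec:replace}

Fix $d$ as in Lemma~\ref{la:truth}.

\begin{df}
The set of \emph{shifts} of a graph $X$ is
\[
 D(X)=\{\,|X'|-|X| : \Th^d(X')=\Th^d(X)\,\},
\]
where $X'$ ranges over all graphs.
\end{df}

Shifts may be negative, and $0$ is always a shift.

\begin{la}[Replacement]\label{la:replace}
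If $Y$ is a part of $X$, then $D(Y)\subseteq D(X)$.
\end{la}

\begin{proof}
Let $b$ be an exit of $Y$, and let $R=X-Y$. Suppose that
$\Th^d(Y')=\Th^d(Y)$; we may take $Y'$ disjoint from $X$. Put $Y'$ in
the place of $Y$. That is, let $X'$ be the graph on $R\cup Y'$, with dot
$a_X$, whose map is
\begin{itemize}
\item $f_X$ on $R$, with the value $a_Y$ changed to $a_{Y'}$, and
\item $f_{Y'}$ on $Y'$, with the value $\bot$ changed to $b$.
\end{itemize}
Since $|X'|-|X|=|Y'|-|Y|$, it remains to show that
$\Th^d(X')=\Th^d(X)$. We prove by induction on $e$ that, for all $k$ and
all $k$-colorings $r,c,c'$ of $R,Y,Y'$ respectively,
\begin{multline*}
 \Th^e(Y,c)=\Th^e(Y',c')\quad\text{implies}\\
 \Th^e(X,r\cup c)=\Th^e(X',r\cup c').
\end{multline*}

Let $e=0$. The dot $a_X$ has color $r(a_X)$ in both graphs. Each vertex
of $R$ contributes the same pair to both theories, by condition~2 of
Definition~\ref{df:part} and the equality $c(a_Y)=c'(a_{Y'})$. By
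condition~1, the vertices of $Y$ contribute the pairs of $\Th^0(Y,c)$
with $\bot$ changed to $r(b)$. The vertices of $Y'$ contribute the pairs
of $\Th^0(Y',c')$ changed in the same way, and these are the same pairs.

For the step from $e$ to $e+1$, let $P\subseteq X$. Since
$\Th^{e+1}(Y,c)=\Th^{e+1}(Y',c')$, there is $Q\subseteq Y'$ with
\[
 \Th^e(Y,c(P\cap Y))=\Th^e(Y',c'Q).
\]
Put $P'=(P\cap R)\cup Q$. The induction hypothesis, with $R$ colored by
$r(P\cap R)$, gives
\[
 \Th^e(X,(r\cup c)P)=\Th^e(X',(r\cup c')P').
\]
Hence $\Th^{e+1}(X,r\cup c)\subseteq\Th^{e+1}(X',r\cup c')$. Starting
from a subset of $X'$ gives the other inclusion in the same way.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Let $N$ be the number of theories $\Th^d(X)$ of graphs; it is finite by
Lemma~\ref{la:finite}. We show that the spectrum of $\phi$ has period
$p=(2^{N+1})!$ and threshold $2^N$.

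Let $X$ be a model of $\phi$ with $|X|\ge2^N$. Apply
Lemma~\ref{la:half} repeatedly until one vertex is left, and list the
resulting graphs from the smallest to the largest:
\[
 X_0,\ X_1,\ \dots,\ X_m=X.
\]
Each is a part of the next, $|X_0|=1$, and
$|X_i|<|X_{i+1}|\le2|X_i|+1$. So $|X_i|<2^{i+1}$ for all $i$, and in
particular $m\ge N$. Choose $i<j\le N$ with $\Th^d(X_i)=\Th^d(X_j)$, and
put $q=|X_j|-|X_i|$. Then $0<q<2^{N+1}$, so $q$ divides $p$. The
definition of shifts and Lemma~\ref{la:replace} give
\begin{equation}\label{eq:key}
 D(X_j)+q\;=\;D(X_i)\;\subseteq\;D(X_j)\;\subseteq\;D(X).
\end{equation}
Thus $D(X_j)$ is closed under adding $q$. It contains $0$, so it
contains $p$, and therefore $p\in D(X)$. This means that some graph with
$|X|+p$ vertices has the same $d$-theory as $X$. By
Lemma~\ref{la:truth}, that graph is a model of $\phi$. \qed

\begin{rmk}
Finding a repetition near the bottom of a chain, and taking a factorial
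as a common period, are the devices of the usual pumping proof that
one-letter context-free languages are regular. The pumping lemma is from
\cite{BPS61}, and the result on one-letter languages from \cite{GR62}.
Passing to the larger piece is also a familiar device. The split in
Lemma~\ref{la:half} resembles the first-child, next-sibling decomposition
of forests, but it can be made at any vertex, including a vertex on a
cycle.
\end{rmk}

\section{Finite Satisfiability}\label{sec:fs}

Formula~\eqref{eq:key} also yields the known decidability result to
which \cite[Section~8]{GS03} devotes a separate decomposition.

\begin{cor}
It is decidable whether an MSO formula with one unary function symbol
has a finite model.
\end{cor}

\begin{proof}
Let $X$ be a model of $\phi$ with $|X|\ge2^N$. Since $0\in D(X_i)$,
formula~\eqref{eq:key} gives $-q\in D(X_j)\subseteq D(X)$, so $\phi$ has
a smaller model. It therefore suffices to inspect the graphs with fewer
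than $2^N$ vertices. By Lemmas~\ref{la:finite} and~\ref{la:truth}, an
upper bound on $N$ is computable from $\phi$.
\end{proof}

\end{document}
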